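\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Visibility of purely unrectifiable sets]{Visibility of purely unrectifiable sets and sharpness of the capacity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A purely unrectifiable set of finite $(d-1)$-dimensional measure in $\R^d$ is invisible from all points outside a set of zero Riesz $(d-1)$-capacity. We find all decreasing radial kernels for which this is true, and it turns out that the Riesz kernel cannot be improved at all. For every gauge with $\limsup_{r\to0}h(r)/r^{d-1}=\infty$ we construct such a set together with a subset of positive $h$-measure, from each point of which every ray hits the set infinitely often. The gauge $r^{d-1}$ itself remains undecided.
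\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\ge2$ and $m=d-1$. A Borel set $E\subset\R^d$ is \emph{irregular} if $0<\HH^m(E)<\infty$ and $E$ is purely $m$-unrectifiable. It is \emph{visible} from $x$ if the ray $\{x+te:t>0\}$ meets $E$ for a set of directions $e\in S^{m}$ of positive measure. The set of such points $x$ is denoted by $V(E)$. Our subject is the possible size of $V(E)$.

A \emph{kernel} is a non-increasing function $K:(0,\infty)\to[0,\infty)$, extended by $K(0)=K(0+)$. A set has \emph{zero $K$-capacity} if none of its compact subsets supports a probability measure $\mu$ with
$$
I_K(\mu):=\iint K(|x-y|)\,d\mu(x)\,d\mu(y)<\infty .
$$
For the Riesz kernel $K(s)=s^{-m}$ we write $I_m$.

A \emph{gauge} is a non-decreasing function $h:(0,\infty)\to(0,\infty)$ such that $h(0+)=0$ and $h(r)/r^d$ is non-increasing. The last condition is the usual normalization in $\R^d$, and it makes $h$ continuous. Balls are open, and a ray does not contain its starting point.

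\subsection{The set $V(E)$ has zero Riesz capacity}

The next lemma is known. It goes back to Marstrand \cite{Mar} in the plane and to Mattila \cite{M1} in higher dimensions. We recall the short argument.

\begin{lemma}\label{known}
If $E$ is irregular and $\mu$ is a compactly supported measure with $I_m(\mu)<\infty$, then $\mu(V(E))=0$.
\end{lemma}

\begin{proof}
Let $\pi_e$ be the orthogonal projection onto $e^\perp$. For almost every $e$ the image of $\mu$ under $\pi_e$ is absolutely continuous \cite[Theorem 9.7]{M2}, while $\HH^m(\pi_eE)=0$ by the Besicovitch--Federer theorem \cite[Theorem 18.1]{M2}. Apply Fubini's theorem to the analytic set $\{(x,e):\pi_ex\in\pi_eE\}$. It shows that for $\mu$-almost every $x$, almost every line through $x$ misses $E$.
\end{proof}

\subsection{Capacities and measures that detect $V(E)$}

Lemma \ref{known} gives $\dim V(E)\le m$. Marstrand \cite{Mar} showed in 1954 that dimension one does occur in the plane. This leaves the question of how large $V(E)$ can be within the critical dimension, and of how many points of $E$ itself it can contain; see \cite[Problem 12]{M3} and the discussion there.

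For planar irregular self-similar sets with the open set condition, $V(E)$ is empty \cite{SS}; quantitative versions are in \cite{BLZ, MU}. If the measure of $E$ is not required to be finite, visibility can be prescribed with great freedom \cite{C}.

In the scale of capacities we answer the question completely.

\begin{theorem}\label{main}
Let $K$ be a kernel. The set $V(E)$ has zero $K$-capacity for every irregular $E\subset\R^d$ if and only if
\begin{equation}\label{cond}
\liminf_{r\to0}\ \frac1r\int_0^rK(s)\,s^{d-1}\,ds>0 .
\end{equation}
If \eqref{cond} fails, then even $E\cap V(E)$ has positive $K$-capacity for some compact irregular $E$.
\end{theorem}

In particular, the conclusion of Lemma \ref{known} fails for every kernel with $s^mK(s)\to0$ as $s\to0$, however slow the convergence. We obtain Theorem \ref{main} from the following construction.

\begin{theorem}\label{gauge}
Let $h$ be a gauge such that
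\begin{equation}\label{hcond}
\limsup_{r\to0}\frac{h(r)}{r^m}=\infty .
\end{equation}
Then there are a compact irregular set $E$, a compact set $F\subset E$ and a non-zero measure $\mu$ on $F$ with these properties.
\begin{enumerate}
\item[(i)] $\mu(B(x,s))\le h(s)$ for all $x$ and $s$. Hence $\HH^h(F)>0$.
\item[(ii)] For every $x\in F$, every ray starting at $x$ contains a sequence of points of $E$ converging to $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
The best known form of Marstrand's problem asks whether $\HH^m(V(E))$ can be positive. We do not decide this: our set $F$ has $\HH^m(F)=0$. See Sections \ref{sharp} and \ref{question}.
\end{remark}

Two ingredients of the construction are classical. One is to use small neighbourhoods of a lattice, together with rational approximation, to produce exceptional projections, as Kaufman and Mattila did in \cite{KM}. The other is to move small pieces of a set repeatedly while keeping given shadows, as in the constructions of Davies \cite{D} and Cs\"ornyei \cite{C}. Here the lattice is placed in a projective chart in which the piece to be moved lies at infinity. Dirichlet's theorem then works at every point of that piece, and the piece can be moved with an arbitrarily small increase of its measure.

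\section{Replacing a plate by a comb}\label{combsec}

A \emph{plate} is a compact subset $S$ of a hyperplane with $|S|>0$. Here $|\cdot|$ is $m$-dimensional Lebesgue measure, and $\HH^m$ is normalized to agree with it. We write $\|t\|=\dist(t,\Z)$.

Fix a plate $S$ in a hyperplane $H$, and a compact set $X$ disjoint from $H$. Choose orthonormal coordinates in which $H=\R^m\times\{0\}$, and put
$$
\Phi(u,t)=\Bigl(-\frac ut,\frac1t\Bigr),\qquad u\in\R^m,\ t\ne0 .
$$
This is a diffeomorphism of $\R^d\setminus H$ onto itself, so it is bi-Lipschitz on $X$. For $0<\eta\le1$ and an integer $n\ge1$ let
\begin{equation}\label{Xn}
r_n=\eta\,n^{-d/m},\qquad X(\eta,n)=\{x\in X:\ \dist(\Phi(x),n^{-1}\Z^d)\le r_n\}.
\end{equation}

\begin{theorem}\label{comb}
There are constants $n_0$ and $c_0\in(0,\frac1{10})$, depending only on $d$, for which the following holds. Given $S$, $X$ and $\ve>0$, there is $\eta_0\in(0,1]$ such that for all $\eta\le\eta_0$, $n\ge n_0$ and $\delta\in(0,1)$ one can find $D\in(0,\delta)$ and plates
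$$
S^0\subset\R^m\times\{0\},\qquad S^1\subset\R^m\times\{D\},
$$
contained in the $\delta$-neighbourhood of $S$, with these properties.
\begin{enumerate}
\item[(a)] $|S^0|+|S^1|\le|S|+\ve$.
\item[(b)] If a ray starts in $X(\eta,n)$ and meets $S$, then it meets $S^0\cup S^1$. The same is true of lines orthogonal to $H$.
\item[(c)] For every $z\in S^0\cup S^1$ and every hyperplane $P$ there are $i\in\{0,1\}$ and a compact set $Z\subset S^i\cap B(z,2D)$ with
$$
|Z|\ge c_0D^m,\qquad \dist(Z,P)\ge2c_0D .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $H$ with $\R^m$. Take $C_0\ge1$ such that $|\Phi|\le C_0$ on $X$ and $|y|\le C_0$ whenever $\dist(y,S)\le1$. Choose $\tau\in(0,\frac18)$ so small that
\begin{equation}\label{tau}
(1+2\tau)(1+\tau)^m\bigl(|S|+\tfrac\ve2\bigr)<|S|+\ve .
\end{equation}
Then choose $A\ge1$ and $\eta_0\in(0,1]$ with
$$
2C_0A^{-m}\le\frac\tau3,\qquad 4\sqrt m\,AC_0\,\eta_0\le\frac\tau3 .
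$$

Now let $\eta,n,\delta$ be given, and put $M=\lceil An^{1/m}\rceil\le2An^{1/m}$. Let $\mathcal Q$ consist of the closed cubes of a fine grid in $\R^m$ that meet $S$. For $Q\in\mathcal Q$, let $y_Q$ be its centre and let $Q^*$ be the concentric cube enlarged by the factor $1+\tau$. We take the grid so fine that
\begin{equation}\label{grid}
\sum_{Q\in\mathcal Q}|Q|\le|S|+\frac\ve2,\qquad \diam Q^*<\frac\delta2,\qquad n\sqrt m\,MC_0\diam Q\le\frac\tau3 .
\end{equation}
By Dirichlet's theorem, for each $Q$ there is $q_Q\in\Z^m\setminus\{0\}$ with
\begin{equation}\label{dir}
|q_Q|\le\sqrt m\,M,\qquad \|q_Q\cdot y_Q\|\le M^{-m}.
\end{equation}
Indeed, two of the numbers $q\cdot y_Q$, $q\in\{0,\dots,M\}^m$, are within $M^{-m}$ of each other modulo $1$. For a small $D\in(0,\delta/2)$ put $\xi_Q=nq_Q/D$ and
\begin{align*}
S^0&=\bigcup_{Q\in\mathcal Q}\bigl\{(y,0):\ y\in Q^*,\ \|\xi_Q\cdot y\|\le\tfrac14\bigr\},\\
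S^1&=\bigcup_{Q\in\mathcal Q}\bigl\{(y,D):\ y\in Q^*,\ \|\xi_Q\cdot y\|\ge\tfrac14-\tau\bigr\}.
\end{align*}
Both sets lie in the $\delta$-neighbourhood of $S$. We check (a), (b) and (c) for all sufficiently small $D$.

\smallskip
(a) As $D\to0$ we have $|\xi_Q|\to\infty$. So the proportions of $Q^*$ occupied by the two families of slabs tend to $\frac12$ and $\frac12+2\tau$. Now (a) follows from \eqref{tau} and \eqref{grid}.

\smallskip
(b) The claim about orthogonal lines holds because the two families of slabs cover each $Q$.

Let $x=(u,t)\in X(\eta,n)$ and $\Phi(x)=(\alpha,\beta)$. Let $y\in S$, and pick $Q\in\mathcal Q$ containing $y$. We may assume $D<\dist(X,H)$. Then the ray from $x$ through $(y,0)$ passes through $(y',D)$, where
$$
y'=y+\frac Dt(u-y)=y-D(\alpha+\beta y).
$$
Since $|y'-y|\le2C_0^2D$, we have $y'\in Q^*$ when $D$ is small, uniformly in $x$ and $y$.

Write $(\alpha,\beta)=n^{-1}(a,b)+(\alpha',\beta')$, where $a\in\Z^m$, $b\in\Z$ and $|(\alpha',\beta')|\le r_n$. Note that $|b|\le2C_0n$. With $q=q_Q$ we get
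\begin{align*}
\xi_Q\cdot(y-y')&=nq\cdot(\alpha+\beta y)\\
&=q\cdot a+b\,q\cdot y_Q+nq\cdot(\alpha'+\beta'y_Q)+n\beta\,q\cdot(y-y_Q).
\end{align*}
The first term is an integer. By \eqref{dir}, the second is within $2C_0nM^{-m}\le\tau/3$ of an integer. Since $1+1/m=d/m$, the third has modulus at most
$$
n\sqrt m\,M\cdot2C_0r_n\le4\sqrt m\,AC_0\,\eta\le\frac\tau3 .
$$
The fourth has modulus at most $\tau/3$ by \eqref{grid}. Therefore $\|\xi_Q\cdot(y-y')\|\le\tau$. If $(y,0)\notin S^0$, then $\|\xi_Q\cdot y\|>\frac14$. Hence $\|\xi_Q\cdot y'\|\ge\frac14-\tau$, and $(y',D)\in S^1$.

\smallskip
(c) The point $z$ lies over some $y\in Q^*$. For small $D$ there is a cube of diameter $D$ inside $Q^*$ that contains $y$. Let $\Delta$ be its closed inscribed ball, and let $Z^i$ be the part of $S^i$ lying over $\Delta$. Then $Z^i\subset B(z,2D)$.

The radius of $\Delta$ is $D/(2\sqrt m)$, and the slabs have period $1/|\xi_Q|\le D/n$. So if $n_0=n_0(d)$ is large enough,
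$$
|Z^i|\ge\tfrac14|\Delta|=:c_1D^m,\qquad i=0,1 .
$$
Let $\nu=(\nu',\nu_d)$ be a unit normal to $P$, and let $W=\{w:\dist(w,P)<2c_0D\}$.

If $|\nu'|\ge\frac1{10}$, then $W\cap H$ is a slab of width at most $40c_0D$. For small $c_0=c_0(d)$ this gives $|Z^0\setminus W|\ge\frac12c_1D^m\ge c_0D^m$.

If $|\nu'|<\frac1{10}$, then for all $w_0\in Z^0$ and $w_1\in Z^1$,
$$
|\nu\cdot(w_1-w_0)|\ge0.9D-0.1D>4c_0D .
$$
So $W$ misses one of the sets $Z^0$, $Z^1$. In both cases one of the sets $Z^i\setminus W$ is as required.
\end{proof}

It is essential that $\eta_0$ does not depend on $n$. This lets us fix $\eta$ first and then use \eqref{hcond} to choose $n$.

\section{Starting the proof of Theorem \ref{gauge}}\label{start}

Fix a gauge $h$ satisfying \eqref{hcond}. We first show that a measure with continuous density can be moved onto the set \eqref{Xn} with almost no change in its growth.

\begin{lemma}\label{thin}
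Let $f\ge0$ be continuous, with compact support $X$ disjoint from $H$. Suppose that $\int_{B(x,s)}f\le\theta h(s)$ for all $x$ and $s$. Let $\theta'>\theta>0$, $\ve>0$ and $0<\eta\le1$. Then for infinitely many $n$ there is a continuous function $f'\ge0$, supported in $X(\eta,n)$, such that
$$
\Bigl|\int f'-\int f\Bigr|<\ve,\qquad \int_{B(x,s)}f'\le\theta'h(s)\quad\text{for all }x,s .
$$
\end{lemma}

\begin{proof}
Take a continuous $\varphi\ge0$ supported in the unit ball, with integral $1$. Put
$$
w_n(\zeta)=(nr_n)^{-d}\sum_{\lambda\in n^{-1}\Z^d}\varphi\Bigl(\frac{\zeta-\lambda}{r_n}\Bigr),\qquad f^{(n)}=f\cdot(w_n\circ\Phi).
$$
The function $f^{(n)}$ is continuous and supported in $X(\eta,n)$. For large $n$ we have $r_n<1/(2n)$, and $w_n$ has mean $1$ on every cell of the lattice. Changing variables, we see that $f^{(n)}dx\to f\,dx$ weakly. In particular the total masses converge. Below, $C$ denotes constants independent of $n$, $x$ and $s$.

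\smallskip
\emph{Small balls.} The set $\Phi(B(x,s)\cap X)$ has diameter at most $Cs$. Considering separately the cases $s\ge1/n$, $r_n\le s\le1/n$ and $s\le r_n$, we obtain
$$
\int_{B(x,s)}f^{(n)}\le Cs^d+Cn^{-d}\min\{1,(s/r_n)^d\}.
$$
Here $n^{-d}=\eta^{-m}r_n^m$. Also $h(s)\ge h(r_n)\min\{1,(s/r_n)^d\}$ by the definition of a gauge. Thus
\begin{equation}\label{small}
\int_{B(x,s)}f^{(n)}\le Cs^d+C\eta^{-m}\frac{r_n^m}{h(r_n)}\,h(s).
\end{equation}
The monotone function $h(s)/s^d$ tends to infinity as $s\to0$, by \eqref{hcond}. So there is $s_0>0$ with $Cs^d\le\theta h(s)/2$ for $s\le s_0$.

Since $r_{n+1}/r_n\to1$ and $h(2r)\le2^dh(r)$, condition \eqref{hcond} also gives $\liminf_n r_n^m/h(r_n)=0$. Hence for infinitely many $n$ the right side of \eqref{small} is at most $\theta h(s)$ for all $s\le s_0$.

\smallskip
\emph{Large balls.} Fix $\kappa>0$ with $\theta(1+\kappa/s_0)^d<\theta'$. The functions
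$$
\chi_{x,s}(y)=\max\{0,\,1-\kappa^{-1}\dist(y,B(x,s))\}
$$
are uniformly bounded and equicontinuous, so the weak convergence is uniform on them. Therefore, uniformly in $x$ and in $s\ge s_0$,
$$
\int_{B(x,s)}f^{(n)}\le\int\chi_{x,s}f+o(1)\le\theta h(s+\kappa)+o(1)\le\theta\Bigl(1+\frac\kappa{s_0}\Bigr)^dh(s)+o(1).
$$
As $h(s)\ge h(s_0)>0$, this is at most $\theta'h(s)$ for all large $n$.
\end{proof}

\subsection*{The induction}

We construct continuous functions $f_k\ge0$, $k\ge0$, with decreasing compact supports $F_k$, such that
\begin{equation}\label{growth}
\int_{B(x,s)}f_k\le(1-2^{-k-1})\,h(s)\quad\text{for all }x,s .
\end{equation}
At the same time we build a list of plates. At each stage finitely many plates are \emph{born} and appended to the list. Each of them is either a \emph{root} or one of the two \emph{children} of an earlier plate. The hyperplane $H_T$ of a plate $T$ born at stage $k$ will be disjoint from $F_k$. When a plate $S$ gets its children, it also gets a number $D(S)>0$.

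At the end of stage $k$ we assign to each newborn plate $T$ a number $\delta(T)>0$, and denote by $U(T)$ the closed $\delta(T)$-neighbourhood of $T$ in $\R^d$. We require:
\begin{enumerate}
\item[(P1)] $\delta(T)\le2^{-k}$ and $\delta(T)<\dist(F_k,H_T)$;
\item[(P2)] $U(T)$ can be covered by at most $2|T|\delta(T)^{-m}$ sets of diameter at most $3\sqrt d\,\delta(T)$;
\item[(P3)] if $T$ is a child of $S$, then $\delta(T)\le\min\{\delta(S)/2,\ c_0D(S)\}$.
\end{enumerate}
All three hold when $\delta(T)$ is small. For (P2), note that the total measure of the grid cubes of side $\delta$ in $H_T$ that meet $T$ tends to $|T|$ as $\delta\to0$.

\smallskip
\emph{Stage $0$.} Take a non-zero continuous $f_0\ge0$ with compact support inside an open cube. Since $h(s)\ge h(1)\min\{1,s^d\}$, we get \eqref{growth} after multiplying $f_0$ by a small constant. Put $a_0=\int f_0$. The closed faces of the cube are the first roots.

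\smallskip
\emph{Stage $k\ge1$.} Let $S$ be the first plate in the list that has no children yet. We use the notation of Section \ref{combsec} with $H=H_S$ and $X=F_{k-1}$.

The set $X(\eta,n)$ can be covered by at most $Cn^d$ open cubes of side $Cr_n$, each of which meets it, with $C$ independent of $\eta$ and $n$. The total measure of their faces is at most $C'n^dr_n^m=C'\eta^m$. Let $\eta_0$ be given by Theorem \ref{comb} for $\ve=2^{-k}$, and fix $\eta\le\eta_0$ with $C'\eta^m\le2^{-k}$.

Next apply Lemma \ref{thin} to $f_{k-1}$, with $\theta'=1-2^{-k-1}$ and with $2^{-k-2}a_0$ in place of $\ve$. We obtain $n$ and a function $f'$ supported in $X(\eta,n)$. We take $n\ge n_0$ so large that the covering cubes have diameter at most $2^{-k}$. Call them the \emph{cubes of stage $k$}. Their closed faces are the roots born at this stage.

Now apply Theorem \ref{comb} with these $\eta$ and $n$, and with $\delta=\delta(S)/2$. The plates $S^0$ and $S^1$ are the children of $S$, and $D(S):=D$. Since $D<\delta(S)$, their hyperplanes miss $F_{k-1}$ by (P1).

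Finally, put $f_k=\chi f'$. Here $\chi$ is continuous, $0\le\chi\le1$, and $\chi$ vanishes near the finitely many hyperplanes of the new roots. We choose it so that $\int f'-\int f_k<2^{-k-2}a_0$. This completes stage $k$, and we record that
\begin{equation}\label{inside}
F_k\subset X(\eta,n)\subset F_{k-1}.
\end{equation}

The plates are treated in the order of the list, so every plate eventually gets children.

\section{Completing the proof of Theorem \ref{gauge}}\label{finish}

Put $F=\bigcap_kF_k$. For a plate $T$ let $\mathcal G_j(T)$ be the family of its $2^j$ descendants of generation $j$. If $T'$ is a child of $T$, then $U(T')\subset U(T)$, by (P3) and the choice $\delta=\delta(T)/2$. Hence
$$
E(T):=\bigcap_{j\ge0}\ \bigcup_{T'\in\mathcal G_j(T)}U(T')
$$
is a decreasing intersection of compact sets, and $E(T)=E(T^0)\cup E(T^1)$. Define
$$
E=F\cup\bigcup_{T\text{ a root}}E(T).
$$
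There are finitely many roots of each stage. For a root $T$ of stage $k\ge1$, the set $E(T)$ lies within distance $2^{1-k}$ of $F_{k-1}$. Since $F_k$ decreases to $F$, the set $E$ is compact.

\subsection*{The measure}
We have $\int f_k\ge a_0/2$ for all $k$, and these masses are bounded by \eqref{growth}. Let $\mu$ be a weak limit of a subsequence of $f_k\,dx$. It is non-zero and supported on $F$, and it satisfies (i) by \eqref{growth}.

\subsection*{The rays}
Let $x\in F$, and let $\ell$ be a ray starting at $x$. By \eqref{inside} and Theorem \ref{comb}(b), whenever $\ell$ meets a plate, it meets one of its children. So if $\ell$ meets $T$, then it meets a member of $\mathcal G_j(T)$ for every $j$. By (P1), $x\notin U(T)$, so $\ell\cap U(T)$ is compact. It follows that $\ell$ meets $E(T)$.

For every $k\ge1$ the point $x$ lies in one of the open cubes of stage $k$. The ray $\ell$ meets a face $T$ of this cube. Hence it contains a point of $E(T)$, at distance at most $2^{1-k}$ from $x$. This proves (ii).

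The same argument, with the second part of Theorem \ref{comb}(b), gives:
\begin{equation}\label{vert}
\text{every line orthogonal to $H_T$ that meets $T$ also meets $E(T)$.}
\end{equation}

\subsection*{The Hausdorff measure of $E$}
The cubes of stage $k$ cover $F$, and their faces have total measure at most $2^{-k}$. So $\HH^m(F)=0$. By \eqref{vert}, $\HH^m(E(T))\ge|T|>0$.

For a root $T$, let $\ve(T)$ be the sum of $2^{-k}$ over the stages $k$ at which $T$ or one of its descendants gets children. Theorem \ref{comb}(a) gives
$$
\sum_{T'\in\mathcal G_j(T)}|T'|\le|T|+\ve(T)\quad\text{for all }j .
$$
By (P2) and (P3), $\HH^m(E(T))\le C_d(|T|+\ve(T))$. Each stage contributes to $\ve(T)$ for exactly one root, and the measures of the roots are summable. Therefore $0<\HH^m(E)<\infty$.

\subsection*{Unrectifiability}
It is enough to show that $E(T)$ is purely unrectifiable for each root $T$. Let $z\in E(T)$, and let $P$ be a hyperplane through $z$. There is a chain $T=T_0,T_1,T_2,\dots$, each plate a child of the previous one, such that $z\in E(T_j)$ for all $j$. Put $D_j=D(T_j)$. Then $D_j<\delta(T_j)\to0$.

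By (P3), the point $z$ is within $c_0D_j$ of some $z'\in T_{j+1}$. Theorem \ref{comb}(c) provides a child $T'$ of $T_j$ and a compact set $Z\subset T'\cap B(z',2D_j)$ with
$$
|Z|\ge c_0D_j^m,\qquad\dist(Z,P)\ge2c_0D_j .
$$
By \eqref{vert}, the line through any $w\in Z$ orthogonal to $H_{T'}$ meets $E(T')\subset E(T)$. It does so within distance $\delta(T')\le c_0D_j$ of $w$. Orthogonal projection does not increase $\HH^m$, so
\begin{equation}\label{notangent}
\HH^m\bigl\{w\in E(T)\cap B(z,4D_j):\ \dist(w,P)\ge c_0D_j\bigr\}\ge c_0D_j^m\quad\text{for all }j .
\end{equation}

Suppose that $E(T)$ had a rectifiable Borel subset $R$ of positive measure. At almost every $z\in R$, the set $R$ has an approximate tangent hyperplane $P$ \cite[Theorem 15.19]{M2}, and $E(T)\setminus R$ has $m$-density zero \cite[Theorem 6.2]{M2}. At such a point the left side of \eqref{notangent} is $o(D_j^m)$, a contradiction. Thus $E$ is irregular, and Theorem \ref{gauge} is proved. \qed

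\section{Proof of Theorem \ref{main}}\label{proofmain}

For $r>0$ and a kernel $L$ put
$$
g_r(s)=\frac{\min\{s,r\}^d}{r},\qquad A_L(r)=\int_0^\infty L\,dg_r=\frac dr\int_0^rL(s)\,s^{d-1}\,ds .
$$
Let $s_L(\tau)=\sup\{s>0:L(s)>\tau\}$, with $\sup\emptyset=0$. If $G$ is bounded, continuous and non-decreasing with $G(0)=0$, then by Fubini's theorem
\begin{equation}\label{cake}
\int_0^\infty L\,dG=\int_0^\infty G(s_L(\tau))\,d\tau .
\end{equation}

\subsection*{The condition is necessary}
Suppose that \eqref{cond} fails. Choose $\rho_j\le4^{-j}$ with $A_K(\rho_j)\le4^{-j}$, and put
\begin{equation}\label{hsum}
h=\sum_{j\ge1}2^jg_{\rho_j}.
\end{equation}
The series converges uniformly, $h$ is a gauge, and $h(\rho_j)\ge2^j\rho_j^m$. Take $E$, $F$ and $\mu$ from Theorem \ref{gauge}. By (i), the continuity of $h$, and \eqref{cake}, for every $x$ we have
$$
\int K(|x-y|)\,d\mu(y)\le\int_0^\infty h(s_K(\tau))\,d\tau=\sum_{j\ge1}2^jA_K(\rho_j)\le1 .
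$$
So the compact set $F\subset E\cap V(E)$ has positive $K$-capacity.

\subsection*{The condition is sufficient}
Suppose that $A_K(r)\ge c>0$ for $r\le r_0$. Let $\mu$ be a compactly supported probability measure with $I_K(\mu)<\infty$. By Lemma \ref{known} it suffices to prove that $I_m(\mu)<\infty$. Since $K$ is unbounded, $\mu$ has no atoms.

Put $p(s)=(\mu\times\mu)\{(x,y):|x-y|<s\}$. This function is non-decreasing, $p(0+)=0$, and
\begin{equation}\label{doubling}
p(s')\le C_d(s'/s)^d\,p(s),\qquad s\le s' .
\end{equation}
To see \eqref{doubling}, partition $\R^d$ into grid cubes $Q$ of diameter $s/2$. Then $\sum_Q\mu(Q)^2\le p(s)$. Each cube is within distance $s'$ of at most $C_d(s'/s)^d$ cubes $Q'$, and $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$.

Define
$$
\psi(v)=\inf_{s>0}\,(1+vs^{-d})\,p(s).
$$
This function is concave and non-decreasing. By \eqref{doubling},
$$
C_d^{-1}p(s)\le\psi(s^d)\le2p(s).
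$$
In particular $\psi(0+)=0$ and $\psi\le2$. Such a concave function is a superposition of the functions $\min\{v,v_0\}$, $v_0>0$, with the positive measure $-\psi''$. Hence there is a positive measure $\lambda$ on $(0,\infty)$ such that
$$
\psi(s^d)=\int g_r(s)\,d\lambda(r),\qquad\int r^m\,d\lambda(r)\le2 .
$$

For any kernel $L$, the number $(\mu\times\mu)\{L(|x-y|)>\tau\}$ lies between $p(s_L(\tau))$ and $p(s_L(\tau)+)$. As $\psi$ is continuous, both are comparable to $\psi(s_L(\tau)^d)$. So \eqref{cake} yields
$$
I_L(\mu)\asymp\int A_L(r)\,d\lambda(r).
$$
Taking $L=K$, we find that $\lambda((0,r_0])<\infty$. Together with $\int r^m\,d\lambda\le2$, this shows that $\lambda$ is finite. For $L(s)=s^{-m}$ we have $A_L\equiv d$. Therefore $I_m(\mu)<\infty$. \qed

\section{On the sharpness of Theorem \ref{gauge}}\label{sharp}

Some condition like \eqref{hcond} is needed. Suppose that
\begin{equation}\label{conv}
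\int_0^1\frac{h(r)}{r^m}\,\frac{dr}r<\infty .
\end{equation}
By Frostman's lemma, a compact set of positive $\HH^h$ measure supports a non-zero measure with $\mu(B(x,s))\le h(s)$. This measure has $I_m(\mu)<\infty$ by \eqref{conv}. So by Lemma \ref{known} no such set is contained in $V(E)$.

On the other hand, \eqref{hcond} concerns only a sequence of scales, and between them $F$ can be much larger. In particular, the bound $\dim V(E)\le m$ has no analogue for packing dimension.

Indeed, define $h$ by \eqref{hsum}, with $\rho_{j+1}\le\rho_j/4$, and put $s_j=\rho_j^{m/d}$. Then
$$
h(s_j)\le\Bigl(2^{j+1}+\sum_{i<j}2^i\rho_i^{-1}\Bigr)s_j^d\le s_j^{\,d-1/j},
$$
provided each $\rho_j$ is small enough in terms of its predecessors. By Theorem \ref{gauge}(i), every set of positive outer $\mu$-measure then has upper box dimension $d$. Hence $E\cap V(E)$ has packing dimension $d$.

\section{A question on the gauge $r^m$}\label{question}

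Theorem \ref{gauge} and Section \ref{sharp} leave out exactly the gauges with $h(r)=O(r^m)$ for which the integral \eqref{conv} diverges. The main one is $h(r)=r^m$, where we are back at Marstrand's question. Is it true that
$$
\HH^m(V(E))=0
$$
for every irregular set $E$? For this gauge the factor $C\eta^{-m}$ in \eqref{small} cannot be absorbed by the choice of $n$, and our construction gives no answer.

\end{document}
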